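# Lifetime and Central Limit Theorem behavior of the water-bag quasi-stationary state of the HMF model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Central Limit Theorem (CLT) behavior of time-averaged velocities in the unmagnetized water-bag state of the Hamiltonian Mean Field model. The results hold for the exact $N$-body dynamics at every energy $U>7/12$. We prove that the state lasts for a time at least of order $\sqrt N/\log N$, and that on shorter windows the time averages are uniformly distributed. When each average is centered on the initial velocity of its rotor, a generalized CLT holds for windows up to $N^{1/3}$, apart from logarithms. Its explicit limit has the $x^{-2}$ tails of a $q$-Gaussian with $q=2$, but it is not a $q$-Gaussian.

## 1. Introduction

Sums of strongly correlated variables need not become Gaussian, and $q$-Gaussians have been proposed as their limit laws [1]. A much discussed test case is the Hamiltonian Mean Field (HMF) model [2], whose long-range forces produce long-lived quasi-stationary states (QSS).

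Pluchino, Rapisarda and Tsallis [3] simulated this model at energy $U=0.69$ and summed the velocity of each rotor along its trajectory. For initial magnetization $M_0=1$ they found three classes of events, with $q$-Gaussian, intermediate and Gaussian histograms. They conjectured that the first class disappears for large $N$, and observed that the third behaves like the water bag with $M_0=0$. Their fits were contested on numerical grounds in Ref. [4].

A proof must control the dynamics on windows that grow with $N$. The Vlasov approximation is valid in general only for times of order $\log N$ [5]. Caglioti and Rousset reached $N^{1/8}$ for a class of stable homogeneous states [6]. Formal kinetic theory predicts much longer lifetimes [7] and gives the diffusion coefficient of a test rotor [8]. That coefficient has been justified only near thermal equilibrium and on times $N^r$ with small $r$ [9]. Brownian corrections to ballistic motion, on times up to $N^{2/5}$, are reported in Ref. [10] for water-bag-like data in the *repulsive* model. The attractive water bag has an additional difficulty: it carries two undamped modes that resonate with rotors inside the bag.

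In the following we prove that the $M_0=0$ water bag survives up to time $c\sqrt N/\log N$, and we find the limit laws of its time averages. The main idea is to follow only the two edges of the bag. While they remain analytic curves, Liouville's theorem makes the rotors fluctuate almost like independent points between them, however chaotic their motion is. These fluctuation bounds in turn keep the edges analytic.

The contour description of a water bag [11], normal forms [12] and the momentum balance between a wave and its resonant particles [13] are classical tools. We have not found elsewhere their combination with Liouville's theorem used here.

## 2. Quasi-stationary behavior of the water bag in the HMF model

The Hamiltonian is
$$H=\sum_{i=1}^N\frac{p_i^2}{2}+\frac1{2N}\sum_{i,j=1}^N[1-\cos(\theta_i-\theta_j)].$$
In terms of the complex magnetization $M=N^{-1}\sum_je^{i\theta_j}$, each rotor obeys
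$$\dot\theta=p,\qquad \dot p=F(\theta,t)=\frac{M(t)e^{-i\theta}-\overline{M(t)}\,e^{i\theta}}{2i}.\tag{1}$$
Let $\mu_t$ be the empirical measure of the rotors. Conservation of energy says that $\langle\mu_t,p^2\rangle-|M|^2$ is constant.

Initially the rotors are independent and uniform in $R_0=\mathbb T\times[-b,b]$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. We call this law $f_0$. Its energy per rotor is $U=1/2+b^2/6$, and we assume the Vlasov stability condition $U>7/12$ [14], that is, $b^2>1/2$. We set
$$\omega=\sqrt{b^2-\tfrac12},\qquad \eta=\frac{\log N}{\sqrt N},\qquad \varepsilon=\sqrt\eta .$$
For $U=0.69$ one has $b^2=1.14$ and $\omega=0.8$. Throughout, $N$ is large, and constants depend only on $b$ unless stated otherwise.

**Theorem 1.** *There are $c,C>0$ such that, with probability at least $1-e^{-\log^2N}$, the following hold for all $0\le t\le c\sqrt N/\log N$.*

*(a) $|M(t)|\le C\eta\sqrt{1+t}$, and the temperature $\langle\mu_t,p^2\rangle$ equals $2U-1+O(\eta)$.*

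*(b) The Wasserstein distance $W_1(\mu_t,f_0)$ is at most $C\sqrt\eta$.*

*(c) Every rotor satisfies $|p_i(t)|\le b+C\sqrt\eta$ and $|p_i(t)-p_i(0)|\le C\sqrt{\eta(1+t)}$.*

The rest of this section proves the theorem.

**The moving bag.** Fix a realization and regard $F$ as a given force. The flow of Eq. (1) preserves area. It carries $R_0$ to a region $R_t$ that contains all the rotors. Let $f_t$ be the uniform probability on $R_t$, and let $\nu_t=\mu_t-f_t$. Both $\mu_t$ and $\nu_t$ satisfy
$$\frac{d}{dt}\langle\nu_t,g\rangle=\langle\nu_t,\partial_tg+p\,\partial_\theta g+F\,\partial_pg\rangle.\tag{2}$$

We label the two edges by $a\in\{b,-b\}$ and put $d=(b-\omega)/2$. Let $(\Theta,\Pi)$ solve Eq. (1) with initial value $(\phi,a)$, where $\phi$ is complex. Let $\tau\le N$ be the largest time up to which these solutions exist and obey
$$|\Theta-\phi-at|\le\tfrac12,\qquad|\Pi-a|\le d,\qquad\text{for }a=\pm b,\ |\mathrm{Im}\,\phi|\le3.\tag{3}$$

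For $t\le\tau$ and $|\mathrm{Im}\,\theta|<2$, Rouché's theorem on the unit disc centered at $\theta-at$ gives a unique, simple solution $\phi$ of $\Theta=\theta$. Each edge is therefore a graph $p=a+u_a(\theta,t)$, with $u_a$ holomorphic and bounded by $d$ in that strip. The region $R_t$ lies between the two graphs, and
$$\partial_tu_a+(a+u_a)\partial_\theta u_a-F=0 .$$
Write $\hat u_k=(2\pi)^{-1}\int ue^{ik\theta}d\theta$. For any real $u$ and $k\ge0$, the $k$th coefficient of the left-hand side is
$$\frac{d\hat u_k}{dt}-ika\,\hat u_k-\frac{ik}2\widehat{(u^2)}_k-\delta_{k1}\frac{M}{2i}.\tag{4}$$
In particular, $u_a$ has zero mean.

Let $\Omega=\mathbb T\times[-2b,2b]$. Call a deterministic family $g_\lambda:\Omega\to\mathbb C$ *admissible* if, for a fixed integer $\ell$, the parameter $\lambda$ ranges over a subset of $[-N,N]^\ell$, and $g$ is bounded by $N^\ell$ and $N^\ell$-Lipschitz in $(\lambda,\theta,p)$.

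**Lemma 2.** *For an admissible family, with probability at least $1-e^{-2\log^2N}$, all $t\le\tau$ and all $\lambda$ satisfy*
$$|\langle\nu_t,g_\lambda\rangle|\le C_\ell\left(\eta\|g_\lambda\|_{L^2(\Omega)}+\eta^2\|g_\lambda\|_\infty+N^{-2}\right).$$

*Proof.* For $t\le\tau$ we have $|\hat u_{a,k}|\le de^{-|k|}$. Keep the coefficients with $|k|\le3\log N$, round them to multiples of $N^{-3}$, and move each resulting curve outwards by $N^{-2}$. This gives a deterministic list of $e^{O(\log^2N)}$ regions $S\subset\Omega$, of area between $|R_0|$ and $(1+1/N)|R_0|$. Every $R_t$ with $t\le\tau$ is contained in one of them.

Fix $t$, $S$ and $g$, and let $g_S$ be the mean of $g$ on $S$. By Liouville's theorem, the $N$-body density at time $t$ is at most $|R_0|^{-N}$. On $S^N$ it is therefore at most $(1+1/N)^N\le e$ times the density of $N$ independent uniform points of $S$. Bernstein's inequality, applied to the real and imaginary parts of $g$, gives
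$$\mathbb P\big(\text{all rotors are in }S,\ |\langle\mu_t,g\rangle-g_S|>x\big)\le4e\exp\Big(-\frac{c_1Nx^2}{\|g\|_2^2+x\|g\|_\infty}\Big).$$
For $x=C(\eta\|g\|_2+\eta^2\|g\|_\infty)$, the exponent is an arbitrarily large multiple of $-\log^2N$ when $C$ is large.

Take a union bound over $S$ and over polynomially fine grids in $t\le N$ and $\lambda$. If $R_t\subset S$, then $|g_S-\langle f_t,g\rangle|\le2\|g\|_\infty/N$. Finally, $\langle\nu_t,g_\lambda\rangle$ is $O(N^\ell)$-Lipschitz in $(t,\lambda)$ for $t\le\tau$. Rounding $t$ downwards and $\lambda$ to its grid thus costs $O(N^{-2})$. ∎

We use finitely many admissible families and work on the event where Lemma 2 holds for all of them. Since the bound is simultaneous in $\lambda$, the parameters may depend on the realization.

**The two modes.** To a pair $(X_b,X_{-b})$ of complex numbers we associate *modes* $A_\sigma$, $\sigma=\pm$, by
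$$X_a=\sum_\sigma(a+\sigma\omega)A_\sigma,\qquad\text{so that}\qquad \frac{X_b-X_{-b}}{2b}=A_++A_- .$$
Suppose that $\dot X_a=iaX_a+M/2i+O(\varepsilon^3)$ and $M=A_++A_-+\zeta$. Substitution, with $\omega^2=b^2-1/2$, gives
$$\dot A_\sigma=i\sigma\omega A_\sigma-\frac{i\sigma}{4\omega}\zeta+O(\varepsilon^3).\tag{5}$$
From now on $X_a=\hat u_{a,1}$ and $\zeta=\langle\nu_t,e^{i\theta}\rangle$. Since $\langle f_t,e^{i\theta}\rangle=(X_b-X_{-b})/2b$, the relation $M=A_++A_-+\zeta$ is exact.

**Proposition 3.** *For small $c>0$ we have $\tau\ge c/\eta$. For $t\le c/\eta$ and real $\theta$,*
$$X_a=O(\varepsilon),\qquad u_a=2\,\mathrm{Re}(X_ae^{-i\theta})+O(\varepsilon^2).$$

*Proof. Step 1: setting up.* Let $x_a$ solve
$$\dot x_a=iax_a+\frac M{2i}+i\bar x_aQ_a,\qquad x_a(0)=0.$$
Here $\alpha_\sigma$ denotes the modes of $(x_b,x_{-b})$, and
$$Q_a=\sum_{\sigma,\sigma'}q_{\sigma\sigma'}\alpha_\sigma\alpha_{\sigma'},\qquad q_{\sigma\sigma'}=\frac{(a+\sigma\omega)(a+\sigma'\omega)}{(\sigma+\sigma')\omega-2a}.$$
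Let $t_*\le\min(\tau,c/\eta)$ be the largest time up to which
$$|x_a|\le K\varepsilon,\qquad \sup_{\theta\in\mathbb R}|u_a-2\,\mathrm{Re}(x_ae^{-i\theta})|\le L\varepsilon^2 .\tag{6}$$
We shall choose $K$, then $L$, then $c$. In this proof $O(\cdot)$ may depend on $K$ and $L$ but not on $c$, while $C_0$ denotes constants depending only on $b$.

For a fixed smooth $g(p)$, define
$$z[g]=\langle\mu_t,ge^{i\theta}\rangle-\frac{g(b)x_b-g(-b)x_{-b}}{2b}.$$
Taylor expansion at the edges gives
$$\langle f_t-f_0,ge^{ik\theta}\rangle=\frac{g(b)\hat u_{b,k}-g(-b)\hat u_{-b,k}}{2b}+O(\varepsilon^2).$$
By Lemma 2 and Eq. (6), it follows that $z[g]=O(\varepsilon^2)$ and
$$\langle\mu_t,g'\rangle=\frac{g(b)-g(-b)}{2b}+O(\varepsilon^2),\qquad\langle\mu_t,g'e^{2i\theta}\rangle=O(\varepsilon^2).$$
Also $M=\alpha_++\alpha_-+z[1]=O(\varepsilon)$. Now differentiate $z[g]$, using Eq. (2) and $Fe^{i\theta}=(M-\bar Me^{2i\theta})/2i$. The terms of first order in $M$ cancel. Together with Eq. (5), applied to $x_a$, this gives
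$$\dot z[g]=iz[pg]+O(\varepsilon^3),\qquad \dot\alpha_\sigma=i\sigma\omega\alpha_\sigma-\frac{i\sigma}{4\omega}z[1]+O(\varepsilon^3).\tag{7}$$

*Step 2: an approximate edge.* Fix $a$ and drop it as an index. Put
$$r_\sigma=\frac{q_{\sigma+}-q_{\sigma-}}{2\omega},\qquad g_\sigma(p)=\frac{r_\sigma}{p+\sigma\omega-2a}.$$
The last denominator has modulus at least $d$ on $|p|\le b+d$, where all the rotors lie. We extend $g_\sigma$ smoothly outside this interval. Define
$$Y=Q+\sum_\sigma\alpha_\sigma z[g_\sigma],\qquad W=\sum_{\sigma,\sigma',\sigma''}\frac{3(a+\sigma''\omega)\,q_{\sigma\sigma'}}{(\sigma+\sigma'+\sigma'')\omega-3a}\,\alpha_\sigma\alpha_{\sigma'}\alpha_{\sigma''}.$$
No denominator vanishes, because $\omega<b$. Equation (7) yields
$$\dot Q-2iaQ=ix^2-i\sum_\sigma r_\sigma\alpha_\sigma z[1]+O(\varepsilon^4),$$
$$\Big(\frac d{dt}-2ia\Big)\big(\alpha_\sigma z[g_\sigma]\big)=ir_\sigma\alpha_\sigma z[1]+O(\varepsilon^4).$$
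Hence $\dot Y-2iaY=ix^2+O(\varepsilon^4)$. In the same way, $\dot W-3iaW=3ixQ+O(\varepsilon^4)$.

Set
$$\tilde u=xe^{-i\theta}+Ye^{-2i\theta}+We^{-3i\theta}+\text{c.c.},$$
extended to complex $\theta$ as a trigonometric polynomial. Let $\mathcal R=\partial_t\tilde u+(a+\tilde u)\partial_\theta\tilde u-F$. By Eq. (4), $\mathcal R$ has zero mean, and its first three coefficients are
$$i\bar x(Q-Y)-i\bar YW,\qquad \dot Y-2iaY-ix^2-2i\bar xW,\qquad\dot W-3iaW-3ixY .$$
The remaining ones are combinations of $Y^2$, $xW$, $YW$ and $W^2$. Since $Y=O(\varepsilon^2)$, while $Y-Q$ and $W$ are $O(\varepsilon^3)$, we obtain $\mathcal R=O(\varepsilon^4)$ for $|\mathrm{Im}\,\theta|\le4$.

*Step 3: the true edge follows the approximate one.* Along the solutions in Eq. (3), let $J=\Pi-a-\tilde u(\Theta,t)$. Then $J(0)=0$ and
$$\dot\Theta=a+\tilde u+J,\qquad\dot J=-\mathcal R-J\,\partial_\theta\tilde u .$$
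Introduce
$$\chi=\sum_\sigma\frac{a+\sigma\omega}{i(\sigma\omega-a)}\,\alpha_\sigma e^{-i\theta}+\text{c.c.}=O(\varepsilon).$$
By Eq. (7), $(\partial_t+a\partial_\theta)\chi=\tilde u+O(\varepsilon^2)$, and this identity may be differentiated in $\theta$. As long as $|J|\le\varepsilon^2$, we therefore have
$$\frac d{dt}\chi(\Theta,t)=\tilde u+O(\varepsilon^2),\qquad\frac d{dt}\partial_\theta\chi(\Theta,t)=\partial_\theta\tilde u+O(\varepsilon^2).$$
Recall that $\varepsilon^2t\le c$. Thus $\Theta-\phi-at$ is $O(\varepsilon+c)$, and so is the integral of $\partial_\theta\tilde u$ over any time interval. Solving the linear equation for $J$ gives $J=O(\varepsilon^4t)=O(c\,\varepsilon^2)$.

For small $c$, continuity shows that $|J|\le\varepsilon^2/2$ on $[0,t_*]$, and that both inequalities in Eq. (3) hold there with half their right-hand sides. Moreover, for real $\theta$,
$$|u_a-2\,\mathrm{Re}(x_ae^{-i\theta})|\le(C_0K^2+\tfrac12)\varepsilon^2+O(\varepsilon^3).$$
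The second bound in Eq. (6) is therefore strict if $L=C_0K^2+1$.

*Step 4: energy.* The functions $u_a$ have zero mean, so
$$\langle f_t,p^2\rangle=\frac{b^2}3+\frac1{4\pi}\sum_a\int u_a^2\,d\theta+O(\varepsilon^3)\ \ge\ \frac{b^2}3+\sum_a|X_a|^2-O(\varepsilon^3).$$
On the other hand, $|M|^2\le(2b^2)^{-1}\sum_a|X_a|^2+O(\varepsilon^3)$. Conservation of energy and Lemma 2, used at times $0$ and $t$, give
$$\Big(1-\frac1{2b^2}\Big)\sum_a|X_a|^2\le C_0\varepsilon^2+O(\varepsilon^3).$$
Since $b^2>1/2$ and $|x_a-X_a|\le L\varepsilon^2$, the first bound in Eq. (6) is strict for a suitable $K=K(b)$. All the conditions that define $t_*$ and $\tau$ are thus strict on $[0,t_*]$, which forces $t_*=c/\eta$. ∎

Proposition 3 gives $\widehat{(u_a^2)}_1=O(\varepsilon^3)$. Hence the true modes obey Eq. (5) for $t\le c/\eta$, with $A_\sigma(0)=0$, $A_\sigma=O(\varepsilon)$ and $\zeta=O(\eta)$. We now show that they grow at most diffusively.

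**Lemma 4.** *After decreasing $c$, we have $\sup_{t\le T}|A_\sigma(t)|\le C\eta\sqrt T$ for $1\le T\le c/\eta$.*

*Proof.* Let $m$ be the maximum of $\eta\sqrt T$ and $\sup_{t\le T}|A_\pm|$. Then $M=O(m)$ and $m=O(\sqrt\eta)$. Choose a large constant $\Lambda$, on which $O(\cdot)$ will not depend, and put
$$\beta=\max\{\omega/2T,\ (\Lambda\eta T)^{2/3}\}.$$
For small $c$ we have $\beta\le\omega/2$.

Fix a smooth real $\Psi$, supported in $[-1,1]$, with $\Psi(x)=x$ near $0$. Define
$$\psi=\beta\,\Psi\Big(\frac{p-\omega}\beta\Big),\qquad h=\psi',\qquad h_1=\frac{1-h}{p-\omega},\qquad h_2=\frac h{p+\omega}.$$
The $L^2$ norms are $O(\beta^{3/2})$ for $\psi$, $O(\beta^{1/2})$ for $h$ and $h_2$, $O(\beta^{-1/2})$ for $h_1$ and $h_2'$, and $O(\beta^{-3/2})$ for $h_1'$. The sup norms are larger by a factor $\beta^{-1/2}\le1/\eta$. Lemma 2 therefore bounds the pairing of $\nu_t$ with each of these functions, times $e^{ik\theta}$ for $k=0,1,2$, by $O(\eta)$ times the stated order.

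Write $\zeta[g]=\langle\nu_t,g(p)e^{i\theta}\rangle$. By Eq. (2), $\dot\zeta[g]=i\zeta[pg]+\langle\nu_t,Fg'e^{i\theta}\rangle$. Thus $B=A_++\zeta[h_1]/4\omega$ satisfies $B=A_++O(\eta\sqrt T)$ and
$$\dot B=i\omega B-\frac i{4\omega}\zeta[h]+O(\eta^{3/2}+m\eta\beta^{-3/2}).$$

If $\beta=\omega/2T$, direct integration gives $B=O(\eta\sqrt T+m/\Lambda)$.

Otherwise $\beta^{3/2}=\Lambda\eta T$, and we use a momentum balance. Up to errors $O(\eta^2+m^2\eta\beta^{-3/2})$,
$$\frac d{dt}\,2\omega|B|^2=\mathrm{Im}(\bar B\zeta[h]),$$
$$\frac d{dt}\langle\nu_t,\psi\rangle=-\mathrm{Im}(\bar M\zeta[h])=-\mathrm{Im}(\bar B\zeta[h])-\mathrm{Im}(\bar A_-\zeta[h]),$$
$$\frac d{dt}\,\mathrm{Re}(\bar A_-\zeta[h_2])=-\mathrm{Im}(\bar A_-\zeta[h]).$$
In the second line we used $M=B+A_-+O(\eta\beta^{-1/2})$ and $\zeta[h]=O(\eta\beta^{1/2})$. Add the first two lines, subtract the third, and integrate. This gives
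$$|B|^2=O(\Lambda\eta^2T+m\eta+m^2/\Lambda).$$

Replacing $\omega$ by $-\omega$ treats $A_-$. In either case $m^2=O(\Lambda\eta^2T+m\eta+m^2/\Lambda)$, and a large $\Lambda$ gives the claim. ∎

*Proof of Theorem 1.* Part (a) follows from Lemma 4 and conservation of energy.

For (b), interpolate a 1-Lipschitz function that vanishes at the origin on a grid of mesh of order $\varepsilon$. The error is $O(\varepsilon)$. The interpolant is a combination, with bounded coefficients, of $O(\varepsilon^{-2})$ tent functions. By Lemma 2, each tent pairs with $\nu_t$ to $O(\eta\varepsilon)$. Hence $W_1(\mu_t,f_t)=O(\varepsilon)$, while $\|f_t-f_0\|_{L^1}=O(\varepsilon)$ by Proposition 3.

The first bound in (c) holds because the rotors lie in $R_t$. For the second, Eqs. (1) and (5) give, along any rotor,
$$\frac d{dt}\Big[\frac{p^3}3-\omega^2p-\mathrm{Re}\sum_\sigma(p+\sigma\omega)A_\sigma e^{-i\theta}\Big]=O(\eta).$$
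So $p^3/3-\omega^2p$ oscillates by $O(\eta(1+t))$ on the interval of velocities visited up to time $t$. Its critical points are nondegenerate, so this oscillation is at least a constant times the squared length of the interval. ∎

## 3. Discussion of analytical results for the CLT

As in Ref. [3], we sample the velocities $n$ times at intervals $\delta$, and put
$$y_i=\frac1{\sqrt n}\sum_{k=1}^np_i(k\delta),\qquad\bar p_i=\frac{y_i}{\sqrt n},\qquad T=n\delta .$$
All histograms below are taken over the $N$ rotors of a single event. Convergence means weak convergence in probability as $N\to\infty$.

**Corollary 5.** *If $T\ll\sqrt N/\log N$, then for any choice of $n$ and $\delta$ the histogram of the $y_i$, divided by their standard deviation, converges to the uniform law on $[-\sqrt3,\sqrt3]$.*

*Proof.* By Theorem 1(c), $\max_i|\bar p_i-p_i(0)|\to0$ in probability. The $p_i(0)$ are independent and uniform on $[-b,b]$. ∎

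This limit is neither a Gaussian nor a $q$-Gaussian with finite $q$. It only records the initial velocities. The fluctuations created by the dynamics appear at the next order, in
$$\Delta_i=\sqrt{N/T}\,\big(\bar p_i-p_i(0)\big).$$
Define
$$\kappa(v)=\frac{b^2-v^2}{\omega^2-v^2},\qquad s(v)=\sqrt{\frac{\pi}{6b}}\;|\kappa(v)|.$$
The function $\kappa$ is the inverse dielectric function of the water bag.

**Theorem 6.** *Fix $\delta>0$ and let $\log^2N\ll T\ll N^{1/3}/\log^{4/3}N$. The histogram of the $\Delta_i$ converges to the law with density*
$$\rho(x)=\frac1b\int_0^b\frac{e^{-x^2/2s(v)^2}}{\sqrt{2\pi}\,s(v)}\,dv .\tag{8}$$
*This density is unbounded at $x=0$, and*
$$\rho(x)\sim\frac{1}{4\sqrt3\,\omega\,b^{3/2}}\;\frac1{x^2}\qquad\text{as }|x|\to\infty.\tag{9}$$

*Proof.* Put $\gamma=\eta T^{3/2}$, so that $\gamma\log N\to0$. Let $V\subset(-b,b)$ be a compact set that avoids the points $\pm\omega+(2\pi/\delta)\mathbb Z$. Constants may now depend on $V$ and $\delta$.

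For $v\in V$ and $t\le T$, define
$$G(t)=\int_0^tM(t')e^{-ivt'}dt',\qquad Z(t)=\int_0^t\zeta(t')e^{-ivt'}dt'.$$
Multiply Eq. (5) by $e^{-ivt}$ and integrate. Since $1+\sum_\sigma\sigma/[4\omega(\sigma\omega-v)]=\kappa(v)$, we get
$$G(t)=\kappa(v)Z(t)+\sum_\sigma\frac{A_\sigma(t)e^{-ivt}}{i(\sigma\omega-v)}+O(\eta^{3/2}T).\tag{10}$$

*Step 1: near frequency $v$, the noise $\zeta$ is that of free motion.* Set
$$\Gamma=Ge^{ivt},\qquad D=\mathrm{Im}(\Gamma e^{-i\theta}),\qquad P=p-v-D .$$
Since $\dot\Gamma=iv\Gamma+M$, the force cancels in the derivative of $P$ along Eq. (1):
$$\dot P=(P+D)\,\mathrm{Re}(\Gamma e^{-i\theta}).$$
For a function $g(t,x)$, let $E(t)=e^{-ivt}\langle\nu_t,g(t,P)e^{i\theta}\rangle$. By Eq. (2),
$$\dot E=e^{-ivt}\Big\langle\nu_t,\big[\partial_tg+iPg+iDg+(P+D)\,\mathrm{Re}(\Gamma e^{-i\theta})\,\partial_xg\big]e^{i\theta}\Big\rangle .$$

We shall use two functions $g$, both satisfying
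$$|g|+(|x|+1/T)\,|\partial_xg|\le\frac{CT}{1+T|x|}.\tag{11}$$
The resulting test functions form admissible families with parameters $(t,T,v,\Gamma)$. The right-hand side of Eq. (11) has $L^2$ norm $O(\sqrt T)$ and sup norm $O(T)$. At fixed $\theta$, the variable $P$ is a translate of $p$. As long as $|G|\le1/T$, Lemma 2 therefore gives $E=O(\eta\sqrt T)$ and
$$\dot E=e^{-ivt}\big\langle\nu_t,(\partial_tg+iPg)e^{i\theta}\big\rangle+O\big(|G|\,\eta\sqrt T+N^{-2}\big).\tag{12}$$

First take $g=(ix+1/T)^{-1}$. The main term in Eq. (12) is then $\zeta e^{-ivt}-E/T$. Writing $G_*=\sup_{t'\le t}|G(t')|$, we find $Z=O(\eta\sqrt T+\gamma G_*)$. By Eq. (10) and Lemma 4, the same bound holds for $G_*$. Hence
$$G_*=O(\eta\sqrt T)=O(\gamma/T).\tag{13}$$
By continuity, the condition $|G|\le1/T$ persists on all of $[0,T]$.

Next take
$$g(t,x)=\int_t^Tw(t')e^{ix(t'-t)}dt',\qquad w(t)=1-t/T .$$
Integration by parts gives $|g|\le\min(T,2/|x|)$ and $|\partial_xg|\le\min(T^2,4/x^2)$, so Eq. (11) holds. Moreover, $\partial_tg+ixg=-w$ and $E(T)=0$. With $\hat w(x)=g(0,x)$, integration of Eq. (12) yields
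$$\int_0^Tw\,\zeta\,e^{-ivt}dt=\frac1N\sum_j\hat w\big(p_j(0)-v\big)e^{i\theta_j(0)}+O(\eta^2T^2).\tag{14}$$

*Step 2: one rotor.* Suppose that $v=p_i(0)\in V$. Put $\phi=\theta_i(0)$ and $\xi=\theta_i-\phi-vt$. Integrating Eq. (1) by parts gives
$$\dot\xi=p_i-v=\mathrm{Im}\Big[e^{-i\phi}\Big(Ge^{-i\xi}+i\int_0^tG\,\dot\xi\,e^{-i\xi}\,dt'\Big)\Big].$$
Since $TG_*\le1/2$, it follows that $|\dot\xi|\le2G_*$ and $|\xi|\le2TG_*$. By Eq. (13),
$$p_i(t)-v=\mathrm{Im}\big(e^{-i\phi}G(t)\big)+O(\eta^2T^2).$$

Insert Eq. (10) and average over $t=k\delta$. The average of $Z(k\delta)$ differs from the left-hand side of Eq. (14) by $O(\eta)$. The mode terms also contribute $O(\eta)$. This follows by summation by parts, because $A_\sigma e^{-i\sigma\omega t}$ starts from zero and has derivative $O(\eta)$, while the partial sums of $e^{i(\sigma\omega-v)k\delta}$ are bounded for $v\in V$.

The total error is $O(\eta+\eta^{3/2}T+\eta^2T^2)$. After multiplication by $\sqrt{N/T}$ it becomes $O\big((T^{-1/2}+\sqrt{\eta T}+\gamma)\log N\big)$, which tends to zero. Thus
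$$\Delta_i=\frac{\kappa(p_i)}{\sqrt{NT}}\sum_j\mathrm{Im}\big[\hat w(p_j-p_i)\,e^{i(\theta_j-\theta_i)}\big]+o(1),\tag{15}$$
where all variables on the right are *initial* values.

*Step 3: the limit law.* Condition on the initial data of rotors 1 and 2, with $p_1\ne p_2$ in $V$. Every term in Eq. (15) is $O(\sqrt{T/N})$. The terms with $j\ge3$ are independent and centered.

By Plancherel's identity, $\int|\hat w|^2=2\pi T/3$. Together with $|\hat w(x)|\le2/|x|$, this shows that the variance of the sum for $i=1$ tends to
$$\kappa(p_1)^2\cdot\frac12\cdot\frac1{2b}\cdot\frac{2\pi}3=s(p_1)^2 ,$$
and likewise for $i=2$. The covariance of the two sums is bounded by a constant times
$$\frac1T\int_{-b}^b|\hat w(p-p_1)\,\hat w(p-p_2)|\,dp=O\Big(\frac{\log T}{T}\Big).$$
By Lindeberg's theorem, the two sums converge to independent centered Gaussians.

Now average over the two rotors and let $V$ exhaust almost all of $(-b,b)$. The pair $(\Delta_1,\Delta_2)$ converges to two independent variables of density $\rho$. By exchangeability, for bounded continuous $\varphi$ the mean of $N^{-1}\sum_i\varphi(\Delta_i)$ tends to $\int\varphi\rho$, and its variance tends to zero.

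*Step 4: shape of the limit.* The function $s(v)$ vanishes linearly at $v=b$. Hence $\int dv/s(v)=\infty$, and $\rho(x)\to\infty$ as $x\to0$.

For large $|x|$, only a neighborhood of $v=\omega$ contributes to Eq. (8), up to terms with Gaussian decay. There $s(v)\sim s_0/(4\omega|v-\omega|)$, with $s_0=\sqrt{\pi/6b}$. Substituting $r=1/s(v)$ on each side of $\omega$ gives
$$\rho(x)\sim\frac{s_0}{2b\omega\sqrt{2\pi}}\int_0^\infty re^{-x^2r^2/2}\,dr,$$
which is Eq. (9). ∎

A $q$-Gaussian with $q>1$ decays as $|x|^{-2/(q-1)}$. Equation (9) thus has the tail index $q=2$ at every energy $U>7/12$. Yet $\rho$ is not a $q$-Gaussian, since all $q$-Gaussians are bounded.

The conditional variance $s(v)^2$ equals $2/3$ of the diffusion coefficient obtained formally by Bouchet and Dauxois [8]. Theorem 6 therefore justifies their formula for the water bag in this window. Equation (8) is a superstatistics in the sense of Beck and Cohen [15], with a mixing law that is derived from the Hamiltonian.

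## 4. Conclusions

For the exact HMF dynamics, the unmagnetized water bag lasts at least until $c\sqrt N/\log N$ throughout its Vlasov-stable range. On shorter windows its time averages are uniformly distributed, exactly like its instantaneous velocities. The Gaussian histogram reported for this state in Ref. [3], and its departure from the ensemble average, cannot set in on such windows as $N\to\infty$.

A non-Gaussian CLT does hold for the centered averages. It produces power-law tails from initial data of compact support. These tails come from the rotors that move almost in resonance with the two undamped modes.

Our results do not cover $M_0=1$, the frequencies of the three classes of events, or the window $T=10N$ simulated in Ref. [3]. In particular, Theorem 6 does not explain the value $q=1.5$ fitted there. We also expect the true lifetime to be much longer than our bound, as kinetic theory suggests [7].

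## References

[1] S. Umarov, C. Tsallis, S. Steinberg, Milan J. Math. 76 (2008) 307.

[2] M. Antoni, S. Ruffo, Phys. Rev. E 52 (1995) 2361.

[3] A. Pluchino, A. Rapisarda, C. Tsallis, Physica A 387 (2008) 3121; arXiv:0801.1914.

[4] A. Figueiredo, T. M. Rocha Filho, M. A. Amato, EPL 83 (2008) 30011; arXiv:0805.1568.

[5] W. Braun, K. Hepp, Commun. Math. Phys. 56 (1977) 101; R. L. Dobrushin, Funct. Anal. Appl. 13 (1979) 115.

[6] E. Caglioti, F. Rousset, J. Stat. Phys. 129 (2007) 241; Commun. Math. Sci., Suppl. 1 (2007) 11.

[7] T. M. Rocha Filho et al., arXiv:1305.4417; J.-B. Fouvry, B. Bar-Or, P.-H. Chavanis, arXiv:1907.07213.

[8] F. Bouchet, T. Dauxois, Phys. Rev. E 72 (2005) 045103; arXiv:cond-mat/0407703.

[9] M. Duerinckx, L. Saint-Raymond, Probab. Math. Phys. 2 (2021) 27. See also the discussion in M. Duerinckx, C. Le Bihan, arXiv:2511.10778.

[10] B. V. Ribeiro, M. A. Amato, Y. Elskens, arXiv:1605.05624.

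[11] H. L. Berk, K. V. Roberts, Phys. Fluids 10 (1967) 1595.

[12] J. Shatah, Commun. Pure Appl. Math. 38 (1985) 685.

[13] Y. Elskens, D. Escande, *Microscopic Dynamics of Plasmas and Chaos*, IoP Publishing, Bristol.

[14] Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois, S. Ruffo, Physica A 337 (2004) 36.

[15] C. Beck, E. G. D. Cohen, Physica A 322 (2003) 267.
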